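\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\begin{document}

\begin{center}
{\large Radiating KdV solitons in four-dimensional vacuum gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a four-dimensional Lorentzian metric which is Ricci-flat exactly when one function satisfies the potential Korteweg--de Vries (KdV) equation, and in which the KdV field is the Bondi news. Both the dispersion and the nonlinearity come from the mass-loss formula. Every $N$-soliton solution gives an analytic radiating spacetime of Petrov type I near null infinity, from which the solution can be recovered up to translation. Every bounded portion of a smooth KdV solution also occurs in a causally geodesically complete vacuum spacetime. In the earlier metric of Sarma and Patgiri, by contrast, the KdV field can be removed by a change of coordinates and the spacetime is singular.
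\end{abstract}

\section{Introduction}

Soliton theory enters general relativity in two ways. Its methods can be used to generate metrics, as in the work of Belinski and Zakharov \cite{BZ}, or one can look for a soliton equation inside the field equations. Sarma and Patgiri \cite{SP} took the second route and found a type N metric whose vacuum equations yield the KdV equation. We shall see, however, that all KdV solutions give the same spacetime in their construction. Other known links have different limitations. In Vacaru's metrics \cite{Vac}, solitons are chosen as free generating functions, so the field equations do not impose the soliton equation. The self-dual metrics built from integrable systems in \cite{DMW} are not Lorentzian. P\'erez, Tempo and Troncoso \cite{PTT} obtained KdV from field-dependent boundary conditions in three dimensions (see also \cite{CCLP,ALLM}), where every vacuum solution has constant curvature. We know of no four-dimensional Lorentzian metric whose vacuum equations impose KdV and whose geometry depends on the KdV solution.

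Here we give such a metric. We borrow from \cite{PTT} the idea of closing the dynamics by a boundary condition, and require the news at null infinity to be proportional to the derivative of the mass aspect. This linear relation turns the Bondi mass-loss formula \cite{BMS} into the potential KdV equation. The nearest four-dimensional precedent is the Robinson--Trautman family \cite{RT}, in which the mass balance becomes a parabolic equation. Our metric is a power series in $1/r$ whose coefficients are found by quadratures, and we prove that it converges along the whole of a planar null infinity.

Section two contains the metric and its Ricci tensor. Section three treats the curvature, Petrov type and inequivalence of the soliton spacetimes, and compares them with \cite{SP}. Non-singular spacetimes are constructed in section four, and section five concludes.

\section{Radiating spacetime and the KdV equation}

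Consider the Bondi--Sachs line element
\begin{equation}
ds^2=-We^{2\beta}dt^2-2e^{2\beta}dt\,dr+h_{AB}(r\,dx^A-Y^Adt)(r\,dx^B-Y^Bdt),
\label{metric}
\end{equation}
where
\[
h=bq+\phi,\qquad b=\sqrt{1+|\phi|^2/2}.
\]
Here $q=dx^2+dy^2$ and $\phi$ is symmetric and trace-free, so that $\det h=\det q$. Norms, traces and $\nabla$ refer to $q$, while $D$ and $\mathcal R$ are the connection and scalar curvature of $h$. We write $\ell=1/r$ and $\theta=\ell\partial_\ell$, and use a dot for $\partial_t$. Each field is a series $a=\sum a_n\ell^n$ vanishing at null infinity, $\mathcal I=\{\ell=0\}$. The shear $C$ and the mass aspect $M$ are defined by
\[
\phi_1=C,\qquad W_1=-2M,
\]
and $\dot C$ is the news. Equations (\ref{beta})--(\ref{loss}) below also hold when $q$ is the unit sphere and $W_0=1$, a case needed in section four.

The main Einstein equations are $G^t{}_\mu=0$ and the trace-free part of $G_{AB}=0$. They are written out in \cite[(28)--(32)]{MW}. With $V=rW$ and $U^A=Y^A/r$ they become
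\begin{align}
\theta\beta&=-\tfrac1{16}h^{AC}h^{BD}\,\theta h_{AB}\,\theta h_{CD},\label{beta}\\
(\theta-2)Q_A&=h^{BC}D_B\theta h_{AC}-2(\theta+2)\partial_A\beta,\label{Q}\\
(\theta+1)Y^A&=e^{2\beta}h^{AB}Q_B,\label{Y}\\
2(1-\theta)W&=e^{2\beta}\big(\mathcal R-2D^AD_A\beta-2D^A\beta D_A\beta-\tfrac12h^{AB}Q_AQ_B\big)\nonumber\\
&\quad+(3-\theta)D_AY^A,\label{W}\\
(\theta-1)\dot\phi&=\frac{\phi}{b}(\theta-1)\dot b+\ell\Big(E^\circ-\frac{\operatorname{tr}E}{2b}\,\phi\Big).\label{phi}
\end{align}
Equation (\ref{Y}) defines $Q$. The tensor $E^\circ$ is the trace-free part of $E$, and $E$ is the symmetric part of
\begin{align*}
&\tfrac12(1-\theta)(W\theta h_{AB})-2e^\beta D_AD_Be^\beta+h_{CA}D_B(1-\theta)Y^C-\tfrac12e^{2\beta}Q_AQ_B\\
&\quad-\tfrac12\theta h_{AB}\,D_CY^C-Y^CD_C\theta h_{AB}+\theta h_{AC}\,h_{BF}(D^CY^F-D^FY^C).
\end{align*}

These equations form a recursion. Given $\phi_1,\dots,\phi_n$, they determine $\beta_n$, $Q_n$, $Y_n$, $W_n$ and $\dot\phi_{n+1}$ in turn, except that $W_1$ and $Q_2$ are left free. The first steps give
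\[
Y_1^A=-\tfrac12\nabla_BC^{AB},\qquad \beta_2=-\tfrac1{32}|C|^2,\qquad \dot\phi_2=0,
\]
and we take $\phi_2=0$. The two exceptional orders are then consistent. At order $\ell$ in (\ref{W}), $\mathcal R_1=\nabla_A\nabla_BC^{AB}$ cancels $2\nabla_AY_1^A$. At order $\ell^2$ in (\ref{Q}), the divergence contributes $-\frac14\partial_A|C|^2$, which cancels $-8\partial_A\beta_2$.

By the Bianchi identities \cite[Sec.~3]{MW}, only $R_{tA}$ and $R_{tt}$ can now be nonzero, and $r^2R_{tA}$ is independent of $r$. The condition $R_{tA}=0$ is the angular momentum equation \cite[(2.9)]{BT} for the aspect $-Q_2/2$. We need only its form,
\begin{equation}
\dot Q_{2A}=-2\partial_AM+\text{contractions of }\nabla^3C,\ \dot C\,\nabla C,\ C\,\nabla\dot C .
\label{ang}
\end{equation}
Once this holds, $r^2R_{tt}$ is independent of $r$ as well, and
\begin{equation}
r^2R_{tt}=2\Big(-\dot M+\tfrac14\nabla_A\nabla_B\dot C^{AB}-\tfrac18|\dot C|^2\Big).
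\label{loss}
\end{equation}
The vanishing of the bracket is the mass-loss formula \cite[(2.8)]{BT}. For flat $q$ one can check (\ref{loss}) at large $r$ from $\sqrt{-g}=r^2e^{2\beta}$ and the leading terms
\[
\Gamma^t_{tt}=2\dot\beta-\frac{M}{r^2},\quad \Gamma^r_{tt}=-\frac{\dot M}{r},\quad
\Gamma^A_{tt}=\frac{\partial_B\dot C^{AB}}{2r^2},\quad \Gamma^A_{tB}=\frac{\dot C^A{}_B}{2r}.
\]

We now specify the metric. Fix $0<\varepsilon\le1$ and the constant polarization tensor
\[
e=\varepsilon(dx^2-dy^2)+2\sqrt{1-\varepsilon^2}\,dx\,dy,\qquad |e|^2=2 .
\]
For a real function $w(t,x)$, put $f=w_x$ and
\begin{equation}
M=-\tfrac34\varepsilon^2w,\qquad \dot C_{AB}=3\varepsilon f\,e_{AB}.
\label{data}
\end{equation}
This is the linear relation $\dot C_{AB}=-4\varepsilon^{-1}e_{AB}M_x$. The coefficients $C$, $Q_2$ and $\phi_n$ are obtained from (\ref{data}), (\ref{ang}) and (\ref{phi}) by applying $I=\int_{t_*}^t dt$. We allow two cases.
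\begin{enumerate}
\item[(a)] $t_*=0$, and $w$ is any real-analytic function on $\mathbb R^2$.
\item[(b)] $t_*=+\infty$, and for each real $(t_1,x_1)$ there is $c\in(0,1]$ such that $w$ extends holomorphically, with $(1+|t|)^3w$ bounded, to the cone
\begin{equation}
d:=c(\operatorname{Re}t-t_1+1)-|\operatorname{Im}t|-|x-x_1|>0 .
\label{cone}
\end{equation}
\end{enumerate}
No differential equation is assumed for $w$.

\begin{theorem}
In both cases the series converge in a neighbourhood of $\mathcal I\cong\mathbb R^3$. They define an analytic Lorentzian metric $g$, and $\ell^2g$ is analytic and nondegenerate at $\mathcal I$. The Ricci tensor is exactly
\begin{equation}
R_{\mu\nu}dx^\mu dx^\nu=\frac{3\varepsilon^2}{2r^2}\big(w_t-3w_x^2+w_{xxx}\big)\,dt^2 .
\label{ricci}
\end{equation}
In case (b), $g$ tends to the flat metric $-2\,dt\,dr+r^2q$ as $t\to+\infty$ at fixed $r,x,y$.
\end{theorem}

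\begin{proof}
Substituting (\ref{data}) in (\ref{loss}) gives (\ref{ricci}), so it remains to prove convergence. Local analytic existence at null infinity goes back to Friedrich \cite{Fr}. To cover all times, including $t_*=\infty$, we use norms of Nagumo type.

Fix a real point $(t_1,x_1)$. In case (b) take $d$ from (\ref{cone}). In case (a) take
\[
d=\delta-c|\operatorname{Re}t|-|\operatorname{Im}t|-|x-x_1|,\qquad c=\delta/(|t_1|+1),
\]
with $\delta\le1$ so small that $w$ is holomorphic and bounded on $\{d>0\}$. Put $\|a\|_p=\sup_{d>0}d^p|a|$. Then
\begin{equation}
\|\partial_xa\|_{p+1},\ \|\partial_ta\|_{p+1}\le 6(p+1)\|a\|_p,\qquad
\|Ia\|_p\le\frac{\|a\|_{p+1}}{cp}\quad(p\ge1).
\label{nagumo}
\end{equation}
The first bound is Cauchy's estimate on a disc of radius $d/(2p+2)$. The second holds because $d$ grows at rate at least $c$ along the straight path from $t$ to $t_*$. Since $\|w\|_1$ and $\|w\|_3$ are finite, so are $\|C\|_1$, $\|M\|_3$ and, by (\ref{ang}), $\|Q_2\|_3$.

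Give weight $0$ to $\phi,\beta,h$, weight $1$ to $Q,Y,\partial_x,\partial_t$, weight $2$ to $W,E$, and weight $-1$ to $\ell$. Equations (\ref{beta})--(\ref{phi}) are homogeneous. For a series $a$ of weight $j$ and $0<z<1$, define
\[
[a]_k=\sum_{m\le n}(m+1)^k\|a_m\|_{m+j}\,z^m,\qquad Z_n=[\phi]_2 .
\]
These truncated norms satisfy $[aa']_k\le[a]_k[a']_k$. Up to constants, each of $\theta,\partial_x,\partial_t$ costs one unit of $k$. The operator $I$ gains one unit, and so does inverting $\theta+\text{const}$ away from an exceptional order. Below, $A$ denotes constants independent of $n$ and $z$.

Suppose $z$ and $Z_n$ lie below a small fixed constant. The quantities $b^{\pm1}$ and $h^{\pm1}$ are convergent power series in $\phi$. Using (\ref{beta})--(\ref{W}) in order, and then the formula for $E$, we obtain
\[
[\beta]_2\le AZ_n^2,\qquad [Q]_1+[Y]_2+[W]_1+[E]_0\le A(Z_n+z).
\]
The term $z$ accounts for the free coefficients $Q_2$ and $W_1$. The first term on the right of (\ref{phi}) is at least cubic in $\phi$, so up to order $\ell^{n+1}$ it involves only $\phi_m$ with $m<n$. Solving (\ref{phi}) gains two units of $k$, and therefore
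\[
Z_1\le Az,\qquad Z_{n+1}\le A\big(z+Z_n^3+z(Z_n+z)\big).
\]
For small $z$, induction gives $Z_n\le2Az$ for every $n$. All the series thus converge on $|\ell|<zd$. In case (b), $d\to\infty$ as $t\to+\infty$, which gives the flat limit. Finally, $\ell^2g=2\,dt\,d\ell+q$ at $\ell=0$.
\end{proof}

The vacuum equations for our metric are therefore equivalent to
\begin{equation}
w_t-3w_x^2+w_{xxx}=0,
\label{pkdv}
\end{equation}
whose $x$-derivative is the KdV equation
\begin{equation}
f_t-6ff_x+f_{xxx}=0 .
\label{kdv}
\end{equation}
Conversely, (\ref{kdv}) says that $f\,dx+(3f^2-f_{xx})\,dt$ is closed, and any primitive $w$ solves (\ref{pkdv}). Case (a) thus covers all analytic KdV solutions, including the cnoidal and regular finite-gap waves. The nonlinear term is the energy flux of the radiation. No coefficient has been tuned: for $M=M(t,x)$, any relation $\dot C_{AB}=a_{AB}M_x$ with $a$ constant, trace-free and $a_{xx}\ne0$ gives (\ref{pkdv}) after rescaling $M$ and $t$.

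The integrations in $t$ cannot be avoided in a Bondi frame. Suppose that $C$ and $M$ were functions of the coordinates and of $w,w_x,\dots$ up to finite order, with (\ref{loss}) vanishing on all solutions of (\ref{pkdv}). Let $\partial_x^nw$ be the highest derivative on which $C$ depends. Then
\[
\partial_t\big(M-\tfrac14\nabla_A\nabla_BC^{AB}\big)=-\tfrac18|\dot C|^2 .
\]
The right side is quadratic in its highest derivative $\partial_x^{n+3}w$, while the left side is affine in its highest derivative. This is impossible, so such a $C$ cannot depend on $w$.

\section{Properties of the spacetimes with $N$-soliton solutions}

For $0<k_1<\dots<k_N$ and $\eta_j=k_jx-k_j^3t+\delta_j$, the $N$-soliton solution \cite{Hir} is
\begin{equation}
w=-2\partial_x\ln\tau,\qquad
\tau=\sum_{S\subset\{1,\dots,N\}}\ \prod_{\substack{i,j\in S\\ i<j}}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2\ \prod_{j\in S}e^{\eta_j}.
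\label{sol}
\end{equation}
It solves (\ref{pkdv}), has $f<0$, and belongs to case (b). Indeed, for $c<k_1^2/2$, $\tau-1$ decays exponentially in the cone (\ref{cone}), uniformly in $c$. For small $c$ the remaining bounded part of the cone is close to a real segment, on which $\tau\ge1$. We call the resulting vacuum metric, on a connected neighbourhood of $\mathcal I$, the $N$-soliton spacetime. For one soliton,
\[
f=-\frac{k^2}{2}\operatorname{sech}^2\frac\eta2,\quad
C=\frac{3\varepsilon}{k}\Big(1+\tanh\frac\eta2\Big)e,\quad
M=\frac{3\varepsilon^2k}{4}\Big(1+\tanh\frac\eta2\Big).
\]

The solitons appear directly in the tidal field, since
\begin{equation}
r^{-2}R_{tAtB}=-\frac{\ddot C_{AB}}{2r}+O(r^{-2})=-\frac{3\varepsilon}{2r}f_t\,e_{AB}+O(r^{-2}).
\end{equation}
Along each generator of $\mathcal I$ the mass aspect goes from $\frac32\varepsilon^2\sum k_j$ to zero. The power radiated per unit length in $y$ is a conserved quantity of KdV,
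\[
\frac1{32\pi}\int|\dot C|^2dx=\frac{9\varepsilon^2}{16\pi}\int f^2dx=\frac{3\varepsilon^2}{8\pi}\sum_jk_j^3 .
\]

\begin{theorem}
Fix $\varepsilon\in(0,1]$.
\begin{enumerate}
\item[(i)] Every $N$-soliton spacetime is of Petrov type I on an open dense set.
\item[(ii)] Two soliton spacetimes are related near $\mathcal I$ by an isometry that extends to a diffeomorphism including $\mathcal I$ if and only if their KdV solutions differ by a translation in $x$ and $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The Weyl components behave as $\Psi_j=\Psi_j^0r^{j-5}+O(r^{j-6})$. The Petrov type is therefore I at large $r$ wherever the quartic $P(\zeta)=\sum_j\binom4j\Psi_j^0\zeta^j$ has four simple roots. The asymptotic Bianchi identities \cite{NU} are
\[
\Psi_4^0=-\ddot{\bar\sigma},\qquad
\dot\Psi_j^0=\eth\Psi_{j+1}^0+(3-j)\,\sigma\Psi_{j+2}^0\quad(0\le j\le3).
\]
In our frame $\sigma$ is a nonzero constant multiple of $If$, and $\eth$ is a constant multiple of $\partial_x+i\partial_y$. All the $\Psi_j^0$ tend to zero as $t\to+\infty$.

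For one soliton every coefficient depends only on $\eta$, so $\eth$ acts as $\alpha\partial_t$ for a constant $\alpha$. Write $P(\zeta-\alpha)=\sum_j\binom4j\psi_j\zeta^j$. The identities become $\dot\psi_j=(3-j)\sigma\psi_{j+2}$, and hence $\psi_3=\psi_1=0$. As $t\to+\infty$, both $\sigma$ and $\psi_4$ are asymptotic to nonzero multiples of $e^{-k^3t}$. Integration gives
\[
\psi_2\sim-\frac{\sigma\psi_4}{2k^3},\qquad \psi_0\sim\frac{\sigma^2\psi_4}{2k^6},\qquad \frac{\psi_0\psi_4}{\psi_2^2}\to2 .
\]
The quartic $\psi_0+6\psi_2\zeta^2+\psi_4\zeta^4$ has a repeated root only if this ratio is $0$ or $9$. Its roots are thus simple at late times.

For $N$ solitons, translate by $(t,x)\mapsto(t+L,x+k_1^2L)$ and let $L\to+\infty$. Then $\eta_1$ is unchanged and the other $\eta_j$ tend to $-\infty$. So $w$ converges to the one-soliton potential in the norms $\|\cdot\|_1$ and $\|\cdot\|_3$ on a narrow cone. By (\ref{nagumo}) each coefficient of the metric converges too, and $P$ again has simple roots somewhere. The discriminant of the Weyl tensor is analytic and not identically zero, which proves (i).

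(ii) The construction commutes with translations, which gives one direction. For the other, an isometry of the stated kind induces a Bondi--Metzner--Sachs transformation between two flat frames \cite{BMS,MW}. Conformal diffeomorphisms of the plane are similarities. Hence $(x,y)\mapsto(x',y')$ is a similarity of some ratio $\nu>0$, and $t'=\nu t+S(x,y)$. The news tensor is preserved, and comparing its norms gives
\begin{equation}
f'(t',x')=\nu^{-2}f(t,x).
\label{equiv}
\end{equation}
As $t\to+\infty$, $f\sim-2k_1^2e^{\eta_1}$, and likewise for $f'$. So $\eta_1'-\eta_1$ is constant, and the whole transformation is affine.

Call a function a pulse if it is a negative multiple of $\operatorname{sech}^2$ of a nonconstant affine function. The solution (\ref{sol}) separates asymptotically into its solitons. Consequently the pulses which are locally uniform limits of translates of $f$ are exactly the translates of the one-soliton solutions with wave numbers $k_j$. The affine relation (\ref{equiv}) matches these pulses with those of $f'$. For a matched pair, the heights give $k'=k/\nu$ and the coefficients of $t$ give $\nu k'^3=k^3$. Therefore $\nu=1$, the wave numbers agree, and every $\eta_j'-\eta_j$ is constant. For $N\ge2$ this forces $x'-x$ and $t'-t$ to be constant. For $N=1$, equality of the wave numbers is already the assertion.
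\end{proof}

For comparison, the metric of \cite{SP} is
\[
ds^2=-(6f^2-2f_{xx})\,dt^2-2f\,dt\,dx+dt\,dz+a^2dx^2+(dy+a\,dx)^2,
\]
with $a=(3t/2)^{2/3}$. Let $f$ solve (\ref{kdv}), choose its potential as in (\ref{pkdv}), and put $z'=z-2w$. The line element becomes
\begin{equation}
ds^2=dt\,dz'+a^2dx^2+(dy+a\,dx)^2 ,
\end{equation}
a plane wave which does not contain $f$. The $t$-lines are null geodesics with affine parameter $t$. In the orthonormal coframe $(a\,dx,\ dy+a\,dx)$ their tidal matrix is
\[
R_{tAtB}=\frac1{9t^2}\begin{pmatrix}-1&3\\3&1\end{pmatrix}.
\]
Its eigenvalues $\pm\sqrt{10}/(9t^2)$ are the same in a parallel frame, and they diverge at finite affine distance. So $t=0$ is a curvature singularity. The substitution $t=\frac23e^{-3\tau}$ used in \cite{SP} only moves it to $\tau=\infty$.

\section{Non-singular spacetimes with KdV radiation}

A flat Bondi frame covers an ordinary null infinity $\mathbb R\times S^2$ with one generator removed. It is related to a round frame, with retarded time $u$, by
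\begin{equation}
q^{\rm round}=\Omega^2q,\quad u=\Omega t,\quad C^{\rm round}_{AB}=\Omega C_{AB},\qquad \Omega=\frac2{1+x^2+y^2}.
\label{round}
\end{equation}
The shear acquires no inhomogeneous term, because $\Omega$ contains only spherical harmonics of degree at most one. The radiated energy is $\frac1{32\pi}\int\Omega^{-1}|\dot C|^2dt\,dx\,dy$. Since $\int f^2dx$ is conserved, a spacetime radiating finite energy cannot carry a soliton for all time. It can carry any bounded portion of one.

\begin{theorem}
Let $f$ be a smooth solution of (\ref{kdv}) near a compact rectangle $B$ in the $(t,x)$ plane, and let $L>0$. For all sufficiently small $\varepsilon>0$ there is a smooth, globally hyperbolic, causally geodesically complete vacuum metric on $\mathbb R^4$ with the following property. It has a smooth future null infinity $\mathbb R\times S^2$, and in a flat Bondi frame (\ref{data}) holds on $B\times[-L,L]$ for a potential $w$ of $f$.
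\end{theorem}

Neither $f$ nor $B$ has to be small, so $B$ may contain an entire $N$-soliton collision. Choosing the polarization parameter $\varepsilon$ small makes the gravitational wave weak without changing (\ref{kdv}). We shall use the following auxiliary lemma. Its proof follows the familiar method of solving backwards from infinity \cite{DHR,KK}, for which we claim no novelty.

\begin{lemma}
Let $C^\varepsilon$ be a shear on $\mathbb R\times S^2$ which is smooth in all variables including $\varepsilon$, is supported in a fixed compact set, and vanishes for $\varepsilon=0$. Suppose that $m=\frac18\int|\partial_uC^\varepsilon|^2du$ is constant on $S^2$. Then for small $\varepsilon$, $C^\varepsilon$ is the shear at the smooth future null infinity of a globally hyperbolic, causally geodesically complete vacuum metric on $\mathbb R^4$, which is flat at late retarded times.
\end{lemma}

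\begin{proof}[Proof of Theorem 3]
Choose a potential $w$ satisfying (\ref{pkdv}), and choose $F_1\in C_c^\infty(\mathbb R^2)$ with $\dot F_1=f$ near $B$. The function
\[
G=w+\partial_x^2F_1+3\int_t^\infty\dot F_1^2\,dt
\]
satisfies $\dot G=w_t+f_{xx}-3f^2=0$ there, so it depends only on $x$. Take a constant $c_0>\max_BG$ and $a\in C_c^\infty(\mathbb R)$ with $a(x)^2=c_0-G$ near $B$. Take also $\zeta\in C_c^\infty(\mathbb R)$ with $3\int\dot\zeta^2=1$, supported later than $B$ and the support of $F_1$. Set
\[
F=F_1+a(x)\zeta(t),\qquad C=3\varepsilon\,\chi_0(y)F\,e,
\]
where $\chi_0$ has compact support and equals $1$ near $[-L,L]$. In a vacuum spacetime with this shear and $M=0$ at late times, the mass-loss formula gives
\[
M=\tfrac34\varepsilon^2\Big(F_{xx}+3\int_t^\infty\dot F^2dt\Big)=-\tfrac34\varepsilon^2(w-c_0)
\]
on $B\times[-L,L]$. This is (\ref{data}) for the potential $w-c_0$, and it is unaffected by radiation at earlier times.

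Transfer $C$ to the round frame by (\ref{round}). There $\frac18\int|\partial_uC|^2du=\varepsilon^2G_1$, with $G_1$ a smooth function on $S^2$ independent of $\varepsilon$. Choose a constant $m_1>\max G_1$. A partition of unity gives finitely many symmetric trace-free tensors $e^{(j)}$ with $\sum|e^{(j)}|^2=1$. Add to the shear
\[
\varepsilon\sqrt{m_1-G_1}\,\sum_j\zeta_j(u)\,e^{(j)},\qquad \int\zeta_j'^2du=8,
\]
where the $\zeta_j$ have disjoint compact supports at sufficiently early times. The lemma now applies with $m=\varepsilon^2m_1$.
\end{proof}

\begin{proof}[Proof of the lemma]
\emph{An approximate solution.} Translate $u$ so that the support lies in $[u_0,-4]$, and put $\lambda=-u$. Run the recursion of section two on the round sphere with $t_*=\infty$, taking $M$ from the mass-loss formula. This gives a formal vacuum solution which is flat for $\lambda\le4$.

For $u\le u_0$ we have $C=0$ and $M=m$, and $Q_2$ is independent of $u$. Each step of the recursion involves one integration in $u$. By induction the coefficients of order $n\ge2$ are there polynomials in $u$ of degree at most $n-2$. In each of $\phi,\beta,Y,W$, the terms with $n\ge2$ therefore have the form $\lambda^{-2}\sum b_n(\lambda/r)^n$, where $b_n$ is smooth in $1/\lambda\in[0,1]$, the angles and $\varepsilon$. Sum these series in $\lambda/r$ by Borel's lemma, keeping them zero for $\lambda\le4$ and for $\varepsilon=0$. Call the resulting metric $\hat g$.

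Let $\chi$ be a smooth function equal to $0$ below $1$ and to $1$ above $2$. Put
\[
r_*=r+2m\chi(r)\ln(r-2m),\quad T=u+r_*,\quad v=T+r_*,\quad \mu=v/\lambda .
\]
We use Cartesian coordinates $(T,X)$ with $|X|=r$, and denote their Minkowski metric by $g_0$. On $\{T\ge0,\ \lambda\ge2\}$ we have $\mu\ge1$, and $v$ is comparable to $r$. For all $j$ and $K$,
\begin{equation}
|\partial^j(\hat g-g_0)|\le A_j\,\varepsilon\, r^{-1}\lambda^{-j},\qquad
|\partial^j\mathrm{Ric}(\hat g)|\le A_{j,K}\,\varepsilon\,\lambda^{-4-j}\mu^{-K}.
\label{approx}
\end{equation}
To see the second bound, note that for $u\le u_0$ the metric $\hat g$ is Schwarzschild plus $\lambda^{-2}$ times a smooth function of $\lambda/r$, $1/\lambda$, the angles and $\varepsilon$. So $\lambda^4\mathrm{Ric}(\hat g)$ is smooth in these variables. It vanishes at $\varepsilon=0$, and to infinite order at $\lambda/r=0$.

\emph{The correction.} Write $g=\hat g+H$ and $\Upsilon^\gamma=g^{\alpha\beta}(\Gamma-\hat\Gamma)^\gamma_{\alpha\beta}$. For large $\Lambda$ we solve
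\[
R_{\alpha\beta}(g)-\nabla^g_{(\alpha}\Upsilon_{\beta)}=\chi(v/\Lambda)R_{\alpha\beta}(\hat g)
\]
backwards from $H=0$ at $T\ge2\Lambda$. This is a quasilinear wave system,
\begin{equation}
g^{\alpha\beta}\partial_\alpha\partial_\beta H=2\big(1-\chi(v/\Lambda)\big)\mathrm{Ric}(\hat g)+\mathcal F .
\label{wave}
\end{equation}
Here $\mathcal F$ is a sum of terms $H\,\partial^2\hat g$, $H\,\partial\hat g\,\partial\hat g$, $\partial\hat g\,\partial H$ and $\partial H\,\partial H$, with coefficients smooth in $(\hat g,H)$. By finite speed of propagation, $H$ vanishes for $\lambda\le4$ and has compact support on each slice. Define $|H|_n=\sum_{j\le n+1}\lambda^j|\partial^jH|$ and, for $T_1\ge0$,
\[
\mathcal E=\int_{T=T_1}\mu^{K-1}|H|_n^2\,d^3X,\qquad
\mathcal B=\int_{T\ge T_1}v^{-1}\mu^K|H|_n^2\,dT\,d^3X .
\]
Suppose that $|g-g_0|\le\delta/r$, with $\delta$ a small absolute constant, and that $\lambda^j|\partial^jH|\le B_0/r$ for $j\le n/2+1$. We claim that for $K\ge4(n+1)$,
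\begin{equation}
\mathcal E+K\mathcal B\le A(n,B_0)\,\mathcal B+A'(n,K)\,\varepsilon^2,
\label{energy}
\end{equation}
with constants independent of $\Lambda$ and $T_1$.

Let $\psi$ be a derivative of order $j\le n$ of a component of $H$, and put
\[
P^\alpha=g^{\alpha\beta}\partial_\beta\psi\,\partial_T\psi-\tfrac12\delta^\alpha_0\,g^{\beta\gamma}\partial_\beta\psi\,\partial_\gamma\psi,\qquad p=\mu^K\lambda^{2j+2}.
\]
Then $dp/p=K\,dv/v+(K-2j-2)\,du/\lambda$. Up to errors $O(\delta|\partial\psi|^2/r)$, the quantities $-P\cdot du$ and $-P\cdot dv$ are nonnegative, with sum $-2P^0=|\partial\psi|^2$. Since $2\le\lambda\le v$, it follows that
\[
-P\cdot dp\ge\frac{K}{4v}\,p\,|\partial\psi|^2 .
\]
Also $\partial_\alpha P^\alpha=\partial_T\psi\,g^{\alpha\beta}\partial_\alpha\partial_\beta\psi+O(|\partial g||\partial\psi|^2)$. Differentiate (\ref{wave}) $j$ times. In each product, keep the most differentiated factor of $H$ and estimate the other factors pointwise. At least one of them contributes $1/r$, so for any $K'$,
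\[
|g^{\alpha\beta}\partial_\alpha\partial_\beta\psi|\le A(n,B_0)\,v^{-1}\lambda^{-j-2}|H|_n+A_{j,K'}\,\varepsilon\lambda^{-4-j}\mu^{-K'} .
\]
Now integrate $\partial_\alpha(pP^\alpha)$ over $T\ge T_1$. By the Cauchy--Schwarz inequality the source contributes at most $\mathcal B$ plus a constant times $\varepsilon^2\int v\lambda^{-6}\mu^{K-2K'}dT\,d^3X$, and this integral is finite for large $K'$. This bounds the terms on the left of (\ref{energy}) which contain derivatives of $H$. For the remaining terms, integrate $\partial_T(\mu^{K-1}|H|^2)$ and use $\partial_T\mu^{K-1}\ge(K-1)v^{-1}\mu^K$. The claim follows.

For large $K$, (\ref{energy}) gives $\mathcal E\le A'\varepsilon^2$. Sobolev's inequality on balls of radius $\lambda/10$ then gives
\begin{equation}
\lambda^j|\partial^jH|\le A_{n,K}\,\varepsilon\,\lambda^{-3/2}\mu^{-(K-1)/2},\qquad j\le n-1.
\label{point}
\end{equation}
Take $n=6$ and $B_0=\delta/2$. For small $\varepsilon$, (\ref{point}) improves the assumed bounds, so by continuity the solution exists down to $T=0$. For $n\ge7$, the estimate at level $n-1$ supplies the assumed bounds at level $n$, without any further smallness. Thus (\ref{point}) holds for all $j$ and $K$, uniformly in $\Lambda$. A subsequence converges smoothly on compact sets as $\Lambda\to\infty$. The limit obeys the same bounds and satisfies $R_{\alpha\beta}=\nabla^g_{(\alpha}\Upsilon_{\beta)}$.

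The Bianchi identity now gives $\Box_g\Upsilon_\alpha+R_\alpha{}^\beta\Upsilon_\beta=0$. Apply the same energy estimate to $\Upsilon$, with $n=0$ and no source. Its integral $\mathcal B$ is finite by (\ref{point}), so the error from inserting a cutoff $1-\chi(v/\Lambda)$ tends to zero. We obtain $K\mathcal B\le A\mathcal B$ for all large $K$, and hence $\Upsilon=0$. So $g$ is a vacuum metric. For bounded $u$, $H$ and all its derivatives decay faster than every power of $r$. Therefore $g$ has a smooth null infinity with shear $C^\varepsilon$.

\emph{Completeness.} We use the theorem of Lindblad and Rodnianski \cite[Theorem 1.1]{LR}. Consider smooth vacuum data on $\mathbb R^3$ with metric $(1+2m/|X|)\delta_{ij}+\gamma_{ij}$, the mass term being cut off near the origin, and with second fundamental form $k$. Suppose $\gamma=o(|X|^{-1-\alpha})$ and $k=o(|X|^{-2-\alpha})$ for some $\alpha>0$. If
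\[
m+\sum_{j\le6}\big\|(1+|X|)^{3/4+j}\,\partial^j(\partial\gamma,k)\big\|_{L^2}
\]
is small enough, the development is future causally geodesically complete.

On $T=0$ and at large $r$, $\hat g$ is the static Schwarzschild metric up to $O(\varepsilon r^{-2})$, with one more power of decay for each derivative. There $\mu=1$, so $\|r^j\partial^jH\|_{L^2}=O(\varepsilon)$ and $\partial^jH=O(\varepsilon r^{-3/2-j})$. After shifting the radial coordinate by $m$ at large $r$, the hypotheses hold for our data and for their time reverse. The maximal development is therefore causally geodesically complete.

Our region $T\ge0$ is the whole future half of that development, because it is itself future complete. Indeed, a causal geodesic either enters the flat region $u>-4$ and stays there, or remains where $|\partial g|\le A\varepsilon/(1+T)$. In the second case the geodesic equation gives $dT/ds=O((1+T)^{A'\varepsilon})$, so the affine parameter $s$ is unbounded.
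\end{proof}

\section{Conclusion}

A linear relation between the news and the mass aspect reduces the four-dimensional vacuum equations to the KdV equation, with the KdV field as the gravitational radiation field. The $N$-soliton spacetimes are algebraically general, and they determine the wave numbers and phases of their solitons up to translation. They are given by convergent series near null infinity, not in closed form, and we have not determined their maximal extensions. Finite radiated energy rules out a soliton that lasts for all time. Every bounded portion of a smooth KdV solution, however, is radiated by a causally geodesically complete vacuum spacetime.

\end{document}
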